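\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\DZ}{\Delta^{\mathbb Z}}
\newcommand{\CAL}{\mathcal C_{AL}}
\DeclareMathOperator{\rev}{rev}

\title[Acylindrical hyperbolicity of spherical type Artin-Tits groups]
{A direct proof of acylindrical hyperbolicity for Artin-Tits groups of spherical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calvez and Wiest showed that the central quotient of a non-cyclic irreducible Artin-Tits group of spherical type is acylindrically hyperbolic. We give a short proof, the same for all types, which checks the definition directly from the basic properties of the greedy normal form. We join two cosets of the subgroup generated by the Garside element whenever the normal form path between them avoids one fixed word. Counting occurrences of this word shows that the resulting graph is a quasi-tree and that the action on it is acylindrical. We also recover the loxodromic WPD elements for the additional length graph.
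\end{abstract}

\maketitle

\section{Introduction}

Acylindrical hyperbolicity, introduced by Osin~\cite{Osin}, is a form of negative curvature shared by non-elementary hyperbolic groups, most mapping class groups, and many other groups. Suppose that a group $H$ acts by isometries on a metric space $(Y,d)$. The action is \emph{acylindrical} if to each $\kappa>0$ one can associate $R$ and $N$ such that
$$d(u,v)\geqslant R\quad\Longrightarrow\quad
\bigl|\{g\in H \mid d(u,gu)\leqslant\kappa,\ d(v,gv)\leqslant\kappa\}\bigr|\leqslant N .$$
An element $g$ is \emph{loxodromic} if $d(v,g^nv)$ grows linearly with $n$. One calls $H$ \emph{acylindrically hyperbolic} if it is not virtually cyclic and has an acylindrical action with a loxodromic element on some Gromov-hyperbolic geodesic space.

Our purpose is to give a simple proof of the following theorem. As in~\cite{CW}, the Artin-Tits groups in our statements have at least two generators.

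\begin{theorem}[Calvez--Wiest {\cite[Theorem 1.3]{CW}}]\label{T:Main}
Let $G$ be an irreducible Artin-Tits group of spherical type. Then the group $G/Z(G)$ is acylindrically hyperbolic.
\end{theorem}

The proof in~\cite{CW} uses the additional length graph $\CAL(G)$, whose hyperbolicity is the main result of~\cite{CWCurve}. An element $x_G$ is obtained by inspecting, type by type, some words of Gebhardt and Tawn~\cite{GT}. A coarsely Lipschitz projection to the axis of $x_G$ is then constructed and used to show that $x_G$ is loxodromic and WPD. Finally, a theorem of Osin~\cite[Theorem 1.2]{Osin} converts this into an acylindrical action on another space. The later results of~\cite{CWMorse} on strong contraction start from a Morse element, and for the existence of such an element in arbitrary type they refer to~\cite{CW}.

We use neither the hyperbolicity of $\CAL(G)$ nor Osin's theorem, and there are no projections and no case analysis. Instead we write down the required action. The normal form provides a preferred path between any two cosets of $\langle\Delta\rangle$, where $\Delta$ is the Garside element. We single out one finite path and call its translates \emph{barriers}. Let $Y$ be the graph in which two cosets are adjacent if the preferred path between them contains no barrier.

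\begin{theorem}\label{T:Y}
For $G$ as in Theorem~\ref{T:Main}, the following hold.
\begin{itemize}
\item[(a)] The graph $Y$ is quasi-isometric to a tree.
\item[(b)] The action of $G/Z(G)$ on $Y$ is acylindrical.
\item[(c)] An explicit element $x$ acts loxodromically on $Y$. Each standard generator has infinite order in $G/Z(G)$ and bounded orbits in $Y$.
\end{itemize}
\end{theorem}

The key point is Lemma~\ref{L:Key}: for any coset $v$, at least one of the two preferred paths going from the ends of a barrier to $v$ sets off along the barrier. It follows that, with boundedly many exceptions, a barrier on one side of a triangle also lies on another side. The rest is counting. The other two theorems stated in the introduction of~\cite{CW} now come at little cost (see also Remarks~\ref{R:xG} and~\ref{R:Reducible}).

\begin{theorem}[Calvez--Wiest {\cite[Theorems 1.1 and 1.2]{CW}}]\label{T:CAL}
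The action of $x\in G/Z(G)$ on $\CAL(G)$ is loxodromic and WPD. In particular, $\CAL(G)$ has infinite diameter.
\end{theorem}

Several ideas below come from earlier work. Preferred paths are due to Bestvina~\cite{Bestvina}. The words which spell our barriers are versions of the \emph{blocking braids} of Caruso and Wiest~\cite[Section 4]{CarusoWiest}. Our element $x$ has the same palindromic shape as $x_G$, and Lemma~\ref{L:Key} is a local and symmetric form of the mechanism behind~\cite[Lemmas 2.1 and 3.4, Proposition 3.9]{CW}. The existence of the normal sequence needed in Proposition~\ref{P:Word} is a special case of the connectivity of the Charney graph (see~\cite[Proposition 4.9]{Bestvina}, \cite{GT} and~\cite[Theorem 2.12]{AGJM}); we give a short explicit construction instead of quoting it. The passage from triangles to acylindricity is modelled on the treatment of projection complexes by Bestvina, Bromberg, Fujiwara and Sisto~\cite[Section 3]{BBFS}, and a construction related to $Y$, for general path systems, appears in~\cite{DSZ}. That $G/Z(G)$ has \emph{some} non-elementary acylindrical action on a quasi-tree was known, by Theorem~\ref{T:Main} and~\cite{Balasubramanya}. However, the only results which our proof of Theorem~\ref{T:Main} takes for granted are the classical facts in Section~\ref{S:Garside} and the quasi-isometry invariance of hyperbolicity.

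Section~\ref{S:Reminders} collects what we need about normal forms. Barriers are constructed in Section~\ref{S:Barriers}, and Theorems~\ref{T:Main} and~\ref{T:Y} are proved in Section~\ref{S:Acyl}. In Section~\ref{S:CAL} we deduce Theorem~\ref{T:CAL}.

\section{Reminders}\label{S:Reminders}

This section fixes notation and contains nothing new.

\subsection{Artin groups of spherical type and their normal forms}\label{S:Garside}

Let $V$ be a finite set with at least two elements, called \emph{atoms}. For distinct $a,b\in V$, let $m_{ab}=m_{ba}\geqslant 2$ be an integer. The associated \emph{Artin-Tits group} $G$ has generators $V$ and relations $aba\cdots=bab\cdots$, with $m_{ab}$ letters on each side. Its \emph{Coxeter graph} $\Gamma$ has vertex set $V$, with an edge between $a$ and $b$ when $m_{ab}\geqslant3$. We assume that $G$ is of \emph{spherical type}, meaning that adding the relations $a^2=1$ gives a finite group. Except in Remark~\ref{R:Reducible}, we also assume that $G$ is \emph{irreducible}, meaning that $\Gamma$ is connected.

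Let $P\subset G$ be the monoid generated by $V$; its elements are \emph{positive}. We call $g$ a \emph{prefix} of $h$, and write $g\preccurlyeq h$, if $g^{-1}h\in P$. We call $g$ a \emph{suffix} of $h$ if $hg^{-1}\in P$. Reading words backwards defines an antiautomorphism $\rev$ of $G$, which exchanges prefixes and suffixes. The following facts go back to Brieskorn--Saito~\cite{BS} and Deligne~\cite{Deligne}; see also~\cite[Section 1]{Bestvina} and~\cite[Section 2]{GT}, and see~\cite{Bourbaki} for the assertion about~$\Gamma$.

\begin{itemize}
\item[(G1)] Any two positive words representing the same element are related by a sequence of applications of the defining relations. In particular, each $g\in P$ has a well-defined length $|g|$.

\item[(G2)] The order $\preccurlyeq$ is a lattice order, with meet denoted by $\wedge$. The least common multiple $\Delta$ of the atoms is fixed by $\rev$, and the automorphism $\tau(g)=\Delta^{-1}g\Delta$ permutes the atoms. Hence $\Delta$ is a prefix of an element if and only if it is a suffix.

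\item[(G3)] The positive prefixes of $\Delta$ are also its positive suffixes, and are called \emph{simple}. They are exactly the positive elements for which no representing positive word contains the square of an atom. If $s$ is simple, so is $\partial s=s^{-1}\Delta$, and $\partial^2s=\tau(s)$. Write $S(s)$ and $F(s)$ for the sets of atoms which are prefixes, respectively suffixes, of $s$. Then $S(\partial s)=V\setminus F(s)$.

\item[(G4)] The greatest simple prefix $\alpha(g)=g\wedge\Delta$ satisfies $\alpha(gh)=\alpha(g\,\alpha(h))$ for all $g,h\in P$.

\item[(G5)] Let $G^0=\{g\in P\mid \Delta\not\preccurlyeq g\}$. Every coset $g\DZ$ contains exactly one element of $G^0$. A simple element is \emph{proper} if it is neither $1$ nor $\Delta$. A sequence $(s_1,\ldots,s_r)$ of proper simple elements, with $r\geqslant0$, is \emph{normal} if $\partial s_i\wedge s_{i+1}=1$, or equivalently $S(s_{i+1})\subseteq F(s_i)$, for all $i<r$. Multiplication is a bijection from the set of normal sequences to $G^0$. The sequence corresponding to $g$ is the \emph{normal form} of $g$; if $g\neq1$, its first term is $\alpha(g)$.

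\item[(G6)] The graph $\Gamma$ is a tree, and $Z(G)$ is generated by $\Delta$ or by $\Delta^2$.
\end{itemize}

A \emph{coatom} is a simple element of length $|\Delta|-1$. Thus $\partial$ exchanges atoms and coatoms. Since $\Gamma$ has an edge, $|\Delta|\geqslant3$, and so no atom is a coatom. The only simple elements having a coatom $c$ as a prefix are $c$ and $\Delta$. This gives an observation which we use repeatedly:
\begin{itemize}
\item[($\star$)] \emph{If a coatom $c$ is a prefix of $g\in G^0$, then the normal form of $g$ begins with $c$.}
\end{itemize}

\subsection{Preferred paths}\label{S:Paths}

Following~\cite{Bestvina}, let $X$ be the graph whose vertices are the cosets $g\DZ$, with an edge between $g\DZ$ and $gs\DZ$ for each proper simple $s$. We write $*$ for the vertex $\DZ$. By (G6), the group $G/Z(G)$ acts on $X$ by left multiplication, with vertex stabilizers of order at most~$2$.

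Given $g\in G$, a sequence $(s_1,\ldots,s_r)$ of proper simple elements \emph{spells} the path with vertices $gs_1\cdots s_i\DZ$, for $0\leqslant i\leqslant r$. Once a representative $g$ of its initial vertex is chosen, every path is spelled by a unique sequence. Replacing $g$ by $g\Delta^j$ applies $\tau^j$ to all the terms. So each oriented edge has a \emph{label}, well defined up to $\tau$, and we may call a path \emph{preferred} if it is spelled by a normal sequence.

The reverse of the path spelled by $(s_1,\ldots,s_r)$ is spelled by
\begin{equation}\label{E:Reverse}
\bigl(\partial s_r,\ \tau(\partial s_{r-1}),\ \ldots,\ \tau^{r-1}(\partial s_1)\bigr).
\end{equation}
Indeed, multiplying $s_1\cdots s_r$ on the right by the first $i$ of these terms gives $s_1\cdots s_{r-i}\Delta^i$. If $(s_1,\ldots,s_r)$ is normal then so is~\eqref{E:Reverse}, because $\partial(\partial s_{i+1})\wedge\tau(\partial s_i)=\tau(s_{i+1}\wedge\partial s_i)$. Together with (G5), this shows:
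\begin{itemize}
\item[(P1)] There is exactly one preferred path $A(u,v)$ from a vertex $u$ to a vertex $v$, and $gA(u,v)=A(gu,gv)$ for $g\in G$.
\item[(P2)] $A(v,u)$ is the reverse of $A(u,v)$.
\item[(P3)] A path is preferred if and only if all its subpaths of length $2$ are preferred.
\end{itemize}
In particular, subpaths of preferred paths are preferred. By uniqueness, a preferred path never visits a vertex twice, and two paths $A(o,u)$ and $A(o,v)$ intersect exactly in a common initial segment.

\section{Barriers}\label{S:Barriers}

We begin with the word $w$ whose occurrences will be counted, and the element $x$ which will be loxodromic.

\begin{proposition}\label{P:Word}
There are an atom $a$ and elements $w,x\in G^0$ such that:
\begin{itemize}
\item[(i)] some coatom is a prefix of $w$;
\item[(ii)] the greatest simple suffix of $w$ is $a$, that is, $\alpha(\rev(w))=a$;
\item[(iii)] the normal form of $x$ begins with $a$ and ends with the normal form of $w$.
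\end{itemize}
\end{proposition}

\begin{proof}
Choose any atom $a$. We first build a normal sequence leading from $a$ to a coatom. Let $V_i$ be the set of endpoints of the walks of length $i$ in $\Gamma$ which start at $a$, backtracking being allowed. Recall that $\Gamma$ is a tree with at least one edge. Therefore no two vertices of $V_i$ are adjacent, the sets $V_{i-1}$ and $V_i$ are disjoint, and each vertex in either of these two sets has a neighbour in the other. Moreover, we can fix $n$ such that $V=V_n\sqcup V_{n+1}$.

Let $t_i$ be the product of the pairwise commuting atoms in $V_i$, and put
$$y_0=a,\qquad y_i=t_{i-1}t_i\quad(i\geqslant1).$$
The word $t_{i-1}t_i$ has no repeated letter, so it can be rewritten only by commutation relations. These never change the order of two letters which are adjacent in $\Gamma$. By (G1) and (G3), the element $y_i$ is simple, with
$$S(y_i)=V_{i-1},\qquad F(y_i)=V_i\qquad(i\geqslant1).$$
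It is proper, since $V_{i-1}$ is neither empty nor all of $V$. Hence $(y_0,\ldots,y_{n+1})$ is normal. Now apply~\eqref{E:Reverse} to $(y_0,\ldots,y_n)$, and note that $S(\partial y_n)=V\setminus V_n=F(y_{n+1})$. We find that
$$\bigl(y_0,\ \ldots,\ y_{n+1},\ \partial y_n,\ \tau(\partial y_{n-1}),\ \ldots,\ \tau^n(\partial y_0)\bigr)$$
is normal. It begins with $a$ and ends with the coatom $c=\tau^n(\partial a)$.

Let $y\in G^0$ be the product of this sequence, and set $w=\rev(y)\in G^0$ and $x=yw$. The coatom $\rev(c)$ is a prefix of $w$, and $\alpha(y)=a$; this gives (i) and (ii). By ($\star$), the normal form of $w$ begins with $\rev(c)$. As $S(\rev(c))=F(c)$, the normal form of $y$ followed by that of $w$ is a normal sequence. This shows that $x\in G^0$ and proves (iii).
\end{proof}

\begin{example}
In the braid group $\langle a,b\mid aba=bab\rangle$ one can take $n=0$. The normal forms of $y$ and $w$ are then $(a,ab,ba)$ and $(ab,ba,a)$.
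\end{example}

For the rest of the paper, $a$, $w$ and $x$ are any elements as in Proposition~\ref{P:Word}, and $(w_1,\ldots,w_k)$ is the normal form of $w$. By (i) and ($\star$), $w_1$ is a coatom. By (ii), $w_k=a$. In particular, $k\geqslant2$.

\begin{definition}
A \emph{barrier} is a path in $X$ spelled by $(w_1,\ldots,w_k)$ from some $g\in G$, with its orientation forgotten. We denote by $B(u,v)$ the set of barriers which are subpaths of $A(u,v)$.
\end{definition}

Barriers are allowed to overlap. The set $B(u,v)$ is finite, and we have $B(u,v)=B(v,u)$ and $gB(u,v)=B(gu,gv)$. All barriers have length $k$, so those in $B(u,v)$ occur in a well-defined order along $A(u,v)$. Note also that a barrier, traversed in either direction, begins with an edge labelled by a coatom, namely $w_1$ or $\partial a$.

\begin{lemma}\label{L:Key}
Let $p_0,\ldots,p_k$ be the consecutive vertices of a barrier, and let $v$ be any vertex of $X$. Then $A(p_0,v)$ begins with the edge $(p_0,p_1)$, or $A(p_k,v)$ begins with the edge $(p_k,p_{k-1})$.
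\end{lemma}

\begin{proof}
The statement is unchanged by translating or reversing the barrier, so we may assume that $p_i=w_1\cdots w_i\DZ$. Write $v=wz\DZ$ with $z\in G^0$.

Suppose that $wz\in G^0$. Then $A(p_0,v)$ is spelled from $1$ by the normal form of $wz$. This begins with $w_1$ by ($\star$), so the first alternative holds.

Otherwise $\Delta$ is a prefix, hence a suffix, of $wz$. By (G4) and Proposition~\ref{P:Word}(ii),
$$\Delta=\alpha\bigl(\rev(z)\rev(w)\bigr)=\alpha\bigl(\rev(z)\,a\bigr).$$
Thus $\Delta$ is a suffix, hence a prefix, of $az$. This means that $\partial a\preccurlyeq z$, so by ($\star$) the normal form of $z$ begins with $\partial a$. This normal form spells $A(p_k,v)$ from $w$. The second vertex of that path is therefore $w\,\partial a\,\DZ=w_1\cdots w_{k-1}\DZ=p_{k-1}$.
\end{proof}

\begin{proposition}\label{P:Triangle}
For any vertices $o,u,v$, all but at most $2k$ elements of $B(o,u)$ belong to $B(o,v)\cup B(u,v)$.
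\end{proposition}

\begin{proof}
Define vertices $m$ and $m'$ of $A(o,u)$ by
$$A(o,u)\cap A(o,v)=A(o,m),\qquad A(u,o)\cap A(u,v)=A(u,m').$$
Let $\beta\in B(o,u)$ have vertices $p_0,\ldots,p_k$, numbered from $o$ towards $u$, and apply Lemma~\ref{L:Key}.

Suppose that $A(p_0,v)$ begins with $(p_0,p_1)$. Consider the path $A(o,p_0)$ followed by $A(p_0,v)$. Each of its subpaths of length $2$ lies in $A(o,p_1)$ or in $A(p_0,v)$, so by (P3) this path is $A(o,v)$. Hence $p_1$ lies on $A(o,m)$. It follows that either $\beta\in B(o,v)$, or $m$ is an interior vertex of $\beta$.

If instead $A(p_k,v)$ begins with $(p_k,p_{k-1})$, we exchange the roles of $o$ and $u$. We find that either $\beta\in B(u,v)$, or $m'$ is an interior vertex of $\beta$.

Finally, each of $m$ and $m'$ is interior to at most $k-1$ subpaths of length $k$ of $A(o,u)$.
\end{proof}

\section{Acylindrical hyperbolicity}\label{S:Acyl}

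\begin{definition}
The graph $Y$ has the same vertices as $X$, and distinct vertices $u,v$ are adjacent in $Y$ if $B(u,v)=\emptyset$. We write $d$ for the metric on $Y$ in which every edge has length~$1$.
\end{definition}

Since $k\geqslant2$, the graph $Y$ contains $X$ and is therefore connected. The group $G/Z(G)$ acts on it by isometries.

\begin{proof}[Proof of Theorem~\ref{T:Main}, assuming Theorem~\ref{T:Y}]
A geodesic space quasi-isometric to a hyperbolic geodesic space is hyperbolic~\cite[Theorem III.H.1.9]{BH}, so $Y$ is hyperbolic. The action is acylindrical and $x$ is loxodromic. If $G/Z(G)$ were virtually cyclic, its infinite order elements $a$ and $x$ would have a common non-trivial power. This power would be loxodromic and have bounded orbits, which is impossible.
\end{proof}

We turn to Theorem~\ref{T:Y}. All three parts follow from the next two estimates.

\begin{lemma}\label{L:Count}
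For all vertices $o,u,v$ we have
\begin{gather}
d(u,v)\leqslant |B(u,v)|+1,\label{E:Upper}\\
|B(o,u)\setminus B(o,v)|\leqslant 2k\,d(u,v).\label{E:Lower}
\end{gather}
\end{lemma}

\begin{proof}
Choose an interior vertex in each element of $B(u,v)$, and cut $A(u,v)$ at these vertices. We obtain at most $|B(u,v)|+1$ preferred paths, none of which contains a barrier. This proves~\eqref{E:Upper}.

Let $u=u_0,\ldots,u_n=v$ be a geodesic in $Y$. Every element of $B(o,u)\setminus B(o,v)$ belongs to $B(o,u_i)\setminus B(o,u_{i+1})$ for some $i<n$. As $B(u_i,u_{i+1})$ is empty, Proposition~\ref{P:Triangle} shows that each of these $n$ sets has at most $2k$ elements. This proves~\eqref{E:Lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Y}(a)]
For a vertex $v$, let $f(v)$ be the list of the elements of $B(*,v)$ in their order along $A(*,v)$. The list $f(*)$ is empty, and the first $i$ terms of $f(v)$ form the list $f(q)$, where $q$ is the last vertex of the $i$th barrier. So the lists $f(v)$ are the vertices of a tree $T$, in which each non-empty list is joined to the list obtained by deleting its last term.

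Given $u$ and $v$, write $A(*,u)\cap A(*,v)=A(*,m)$. The lists $f(u)$ and $f(v)$ both begin with $f(m)$ and have no other term in common. Hence
$$d_T(f(u),f(v))=|B(*,u)\setminus B(*,v)|+|B(*,v)\setminus B(*,u)|.$$
By~\eqref{E:Lower}, this is at most $4k\,d(u,v)$. On the other hand, the two sets on the right contain $B(m,u)$ and $B(m,v)$ respectively, so~\eqref{E:Upper} gives
$$d(u,v)\leqslant d(m,u)+d(m,v)\leqslant d_T(f(u),f(v))+2 .$$
Since $f$ maps onto the vertex set of $T$, it is a quasi-isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Y}(b)]
Every point of $Y$ is within distance $\frac12$ of a vertex, so it suffices to consider vertices. Let $\kappa$ be a positive integer, put $K=2k\kappa$, and let $u,v$ be vertices with $d(u,v)\geqslant2K+2$. Let $\beta_1,\ldots,\beta_n$ be the elements of $B(u,v)$ in their order along $A(u,v)$, and let $q_j$ be the last vertex of $\beta_j$. Thus $|B(u,q_j)|=j$, and $n\geqslant2K+1$ by~\eqref{E:Upper}.

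Suppose that $g\in G/Z(G)$ satisfies $d(u,gu)\leqslant\kappa$ and $d(v,gv)\leqslant\kappa$. By~\eqref{E:Lower}, at most $K$ barriers are lost in passing from $B(u,v)$ to $B(u,gv)$, and at most $K$ more in passing to $B(gu,gv)=gB(u,v)$. Consequently $\beta_i=g\beta_j$ for some $i\leqslant2K+1$ and some $j$. Then $gq_j$ is an endpoint of $\beta_i$, so $|B(u,gq_j)|\leqslant i$. Using~\eqref{E:Lower} once more,
$$j=|B(gu,gq_j)|\leqslant|B(u,gq_j)|+K\leqslant3K+1 .$$
Thus $g$ sends some $q_j$ with $j\leqslant3K+1$ to an endpoint of some $\beta_i$ with $i\leqslant2K+1$. Vertex stabilizers have order at most $2$, so there are at most $4(2K+1)(3K+1)$ possibilities for $g$. This bound does not depend on $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Y}(c)]
Let $n\geqslant1$. The normal form of $x$ begins and ends with $a$, and $(a,a)$ is normal. So the normal form of $x^n$ consists of $n$ copies of that of $x$, and $|B(*,x^n*)|\geqslant n$. Taking $o=v$ in~\eqref{E:Lower} gives $|B(u,v)|\leqslant2k\,d(u,v)$. Hence
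$$d(*,x^n*)\geqslant\frac{n}{2k},$$
and $x$ is loxodromic.

For an atom $b$, the path $A(*,b^n*)$ is spelled by $(b,\ldots,b)$. It has positive length, and it contains no barrier because none of its labels is a coatom. Hence $d(*,b^n*)=1$ for all $n\geqslant1$. So $b$ has infinite order in $G/Z(G)$, and its orbits are bounded.
\end{proof}

This completes the proof of Theorems~\ref{T:Main} and~\ref{T:Y}.

\section{The additional length graph}\label{S:CAL}

We recall the definitions from~\cite{CWCurve}. For $g\in G$, set
$$\inf(g)=\max\{i\mid\Delta^i\preccurlyeq g\},\qquad \sup(g)=\min\{i\mid g\preccurlyeq\Delta^i\}=-\inf(g^{-1}).$$
Thus $G^0$ consists of the elements with $\inf(g)=0$. It is standard that for these, $\sup(g)$ is the number of terms in the normal form. An element $z$ with $\inf(z)=0$ or $\sup(z)=0$ is \emph{absorbed} by $h\in G$ if $\inf(hz)=\inf(h)$ and $\sup(hz)=\sup(h)$. In that case $z$ is called \emph{absorbable}, and $z^{-1}$ is absorbed by $hz$. The graph $\CAL(G)$, with metric $d_{AL}$, is obtained from $X$ by joining $g\DZ$ to $gz\DZ$ whenever $z$ is absorbable.

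The next lemma rests on the fact, observed in~\cite{CWCurve}, that a coatom cannot be absorbed. We include the argument.

\begin{lemma}\label{L:Compare}
For all vertices $u,v$ we have $d(u,v)\leqslant d_{AL}(u,v)$.
\end{lemma}

\begin{proof}
As $Y$ contains $X$, it is enough to show that $B(g\DZ,gz\DZ)$ is empty when $z$ is absorbed by some $h$. After exchanging the two vertices if necessary, we have $z\in G^0$.

If there were a barrier, some term of the normal form of $z$ would be a coatom $c$, so that $z=z'cz''$ with $z',z''\in P$. The elements $h\preccurlyeq hz'\preccurlyeq hz'c\preccurlyeq hz$ all have the same infimum and the same supremum. Put $e=\Delta^{-\inf(h)}hz'$. Then $e$ and $ec$ lie in $G^0$ and have the same supremum $r$, and $r\geqslant1$ because $ec\neq1$.

Let $(s_1,\ldots,s_r)$ be the normal form of $e$. The coatom $c$ is a prefix of $e^{-1}\Delta^r$, which is the product of the normal sequence~\eqref{E:Reverse}. By ($\star$), $c=\partial s_r$. So $\Delta$ is a suffix of $ec$, contradicting $ec\in G^0$.
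\end{proof}

Following~\cite{BF}, the element $x$ acts \emph{WPD} on $\CAL(G)$ if, for each vertex $v$ and each $\kappa>0$, there is $n>0$ such that only finitely many elements of $G/Z(G)$ move both $v$ and $x^nv$ by at most $\kappa$ in the metric $d_{AL}$.

\begin{proof}[Proof of Theorem~\ref{T:CAL}]
By Lemma~\ref{L:Compare}, $d_{AL}(*,x^n*)\geqslant n/(2k)$, so $x$ is loxodromic on $\CAL(G)$. An element which moves $v$ and $x^nv$ by at most $\kappa$ for $d_{AL}$ also does so for $d$. Since $d(v,x^nv)$ tends to infinity, Theorem~\ref{T:Y}(b) shows that there are only finitely many such elements once $n$ is large.
\end{proof}

\begin{remark}\label{R:xG}
Theorem~\ref{T:CAL} applies to the elements $x_G$ of~\cite[Proposition 3.1]{CW} themselves. By definition, the left and right normal forms of $x_G$ coincide, begin and end with the same atom $a$, and contain a coatom. Let $w$ be the product of the terms from this coatom to the end. The last term of a right normal form is the greatest simple suffix, so $a$, $w$ and $x=x_G$ satisfy (i)--(iii) of Proposition~\ref{P:Word}. We have used nothing else about them.
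\end{remark}

\begin{remark}\label{R:Reducible}
For completeness, here is the easy converse in~\cite[Theorem 1.1]{CW}, by essentially the argument given there. If $G$ is reducible and non-abelian, write $G=G_1\times G_2$ as a product of Artin-Tits groups, where $G_1$ has at least two atoms and $G_2$ at least one. In $G$, the infimum is the minimum of the infima of the two coordinates, and the supremum is the maximum of their suprema. Every vertex has a representative $(g,pq^{-1})$ with $g\in G_1^0$ and $p,q$ positive in $G_2$. Let $b$ be an atom of $G_1$ and let $\Delta_2$ be the Garside element of $G_2$. Then $(g,1)$ is absorbed by $(1,\Delta_2^{\sup(g)})$, and $(1,p)$ is absorbed by $(b^{\sup(p)},1)$. Likewise $(1,q)$ is absorbable, and hence so is its inverse. Every vertex of $\CAL(G)$ is therefore within distance $3$ of~$*$.
\end{remark}

\end{document}
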